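# The exact price of differential privacy in quickest change detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Zhang asked for the smallest possible delay of an $\varepsilon$-differentially private change detector with average run length $\gamma$, and whether their DP-CUSUM attains it. We answer both questions. When $\varepsilon$ is smaller than the range of the log-likelihood ratio, the optimal delay is
$$\frac{\log\gamma+\frac12\log\log\gamma}{d_\varepsilon}+O(1),\qquad d_\varepsilon=\min_M\{\mathrm{KL}(M\|P)+\varepsilon\,\mathrm{TV}(M,Q)\}.$$
When $\varepsilon$ is larger than that range, privacy costs only $O(1)$ observations. DP-CUSUM is suboptimal throughout the regime they left open. We also find the sharp first-order delay for an unknown post-change law, any weakly compact pre-change class, and $(\varepsilon,\delta)$-privacy. The method carries the block argument of Ram and Ramdas over to private detectors.

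## 1. Problem and results

### 1.1 Setting

Observations $X_1,X_2,\dots$ are independent and take values in a Polish space $\mathcal X$. Under $\mathbb P_\nu$, $\nu\ge0$, the first $\nu$ have law $P$ and the rest have law $Q$. Under $\mathbb P_\infty$ all have law $P$.

A *detector* is a randomized stopping time $T$, given by measurable functions $p_t(x_{1:t})=\Pr(T=t\mid X=x)$. It is *$(\varepsilon,\delta)$-private* if
$$\Pr(T\in A\mid x)\le e^\varepsilon\Pr(T\in A\mid x')+\delta$$
for all $A\subseteq\mathbb N\cup\{\infty\}$ and all streams $x,x'$ that differ in one entry. It is *$\varepsilon$-private* if $\delta=0$. For $\delta=0$ our lower bounds use only $p_t(x)\le e^\varepsilon p_t(x')$, which is the definition in [XZ].

Pollak's and Lorden's delays are
$$\mathrm{CADD}=\sup_\nu\mathbb E_\nu[T-\nu\mid T>\nu]\ \le\ \mathrm{WADD}=\sup_\nu\operatorname*{ess\,sup}\mathbb E_\nu[T-\nu\mid X_{1:\nu},\,T>\nu].$$
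False alarms are controlled through the average or the median run length:
$$\text{(A)}\quad \mathbb E_\infty T\ge\gamma,\qquad\qquad \text{(M)}\quad \mathbb P_\infty(T>\gamma)\ge\tfrac12 .$$
Condition (M) implies (A) with $\gamma/2$ in place of $\gamma$. Our detectors satisfy
$$\text{(H)}\quad \mathbb P_\infty(T=t)\le 1/(2\gamma)\ \text{ for all }t\in\mathbb N .$$
This gives $\mathbb P_\infty(T>s)\ge1-s/(2\gamma)$ for all $s\ge0$, and hence both (A) and (M).

Write $\operatorname{osc}g=\sup g-\inf g$, and define
$$d_\lambda(Q\|P)=\inf_M\{\mathrm{KL}(M\|P)+\lambda\,\mathrm{TV}(M,Q)\},$$
where $M$ ranges over probability laws. For mutually absolutely continuous $P,Q$, let $\Delta\le\infty$ be the essential oscillation of $\log(dQ/dP)$. We use a version of $\log(dQ/dP)$ whose oscillation is $\Delta$.

### 1.2 Previous results

Without privacy the optimal delay is $(1+o(1))\log\gamma/\mathrm{KL}(Q\|P)$ [Lo, Po, La]. Private change detection was introduced in [CKMTZ].

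The best previous delay bound is due to Xie and Zhang [XZ]. For $\Delta<\infty$, their DP-CUSUM satisfies (A) with expected delay at most
$$\max\Big\{1,\frac{2\Delta}{\varepsilon}\Big\}\frac{\log\gamma}{\mathrm{KL}(Q\|P)}+O(\sqrt{\log\gamma}).$$
They write that "it remains an open question what the tight information-theoretic lower bound for the WADD is" when $\varepsilon<2\Delta$, "and whether DP-CUSUM retains asymptotic optimality in this regime." The multi-stream extension [ZXZ] has the same factor $2\Delta/\varepsilon$.

The quantity $d_\varepsilon$ is known from other problems. Clipped likelihood ratios go back to Huber [Hu], and they give private tests that are optimal up to constant factors [CKMSU]. Azize et al. [AWHOIB] found $d_\varepsilon$ in private Bernoulli bandits. Jacobsen et al. [JGBFR] proved that it is the optimal fixed-sample growth rate of private e-values for simple hypotheses, and built e-processes that are optimal up to a constant factor. These works do not determine the delay under a run-length constraint.

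### 1.3 New results

**Theorem 1.** Let $P\ne Q$ be mutually absolutely continuous and let $\varepsilon>0$. Let $\mathrm{OPT}(\gamma)$ be the infimum of WADD, or of CADD, over $\varepsilon$-private detectors satisfying (A). As $\gamma\to\infty$,
$$\mathrm{OPT}(\gamma)=\begin{cases}\dfrac{\log\gamma+\frac12\log\log\gamma}{d_\varepsilon(Q\|P)}+O(1),&\varepsilon<\Delta\le\infty,\\[3mm] \dfrac{\log\gamma}{\mathrm{KL}(Q\|P)}+O(1),&\varepsilon>\Delta .\end{cases}$$
If $\varepsilon=\Delta$, then $d_\varepsilon=\mathrm{KL}$ and $\mathrm{OPT}(\gamma)$ lies between these two expressions. The same statements hold under (M).

Implied constants depend only on $P,Q,\varepsilon$. For a Gaussian mean shift, the first case applies for every $\varepsilon$.

For the next theorem put $I_0=\mathrm{KL}$, $I_\infty=d_\varepsilon$ and, for $0<\beta<\infty$,
$$I_\beta(Q\|P)=\inf_M\max\Big\{\mathrm{KL}(M\|P)+\varepsilon\mathrm{TV}(M,Q),\ \frac\varepsilon\beta\mathrm{TV}(M,Q)\Big\}.$$

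**Theorem 2.** Let $\mathcal P$ be a nonempty weakly compact set of laws. Let $\delta_\gamma\in[0,1)$ satisfy $\log(1/\delta_\gamma)/\log\gamma\to\beta\in[0,\infty]$. For $Q\notin\mathcal P$ put $I(Q)=\inf_{P\in\mathcal P}I_\beta(Q\|P)$. Then $I(Q)>0$, and:

(a) Any $(\varepsilon,\delta_\gamma)$-private detectors satisfying (M) for all $P\in\mathcal P$ have
$$\liminf_{\gamma\to\infty}\ \sup_{P\in\mathcal P}\frac{\mathrm{CADD}}{\log\gamma}\ge\frac1{I(Q)}.$$
If $\delta_\gamma=0$, condition (A) suffices.

(b) There are $(\varepsilon,\delta_\gamma)$-private detectors, not depending on $Q$ and satisfying (H) for all $P\in\mathcal P$, such that
$$\limsup_{\gamma\to\infty}\ \sup_{P\in\mathcal P}\frac{\mathrm{WADD}}{\log\gamma}\le\frac1{I(Q)}\quad\text{for every }Q\notin\mathcal P .$$

Thus, to first order, privacy is free when $\delta=\gamma^{-o(1)}$, and it costs as much as pure privacy when $\delta\le1/\gamma$. The bounded-mean classes of [RR] are weakly compact, so they are covered.

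**Theorem 3.** Let $P,Q$ be as in Theorem 1, with $\varepsilon<2\Delta<\infty$. With the threshold of [XZ], or any threshold that ensures (M), DP-CUSUM has
$$\liminf_{\gamma\to\infty}\frac{\mathbb E_0T}{\mathrm{OPT}(\gamma)}\ge\min\Big\{2,\frac{2\Delta}\varepsilon\Big\}>1 .$$
Moreover, its CADD is infinite for every threshold.

**Remarks on the formulation.** For randomized rules, [XZ] measure delay by $\sup_\nu\operatorname{ess\,sup}\mathbb E_\nu[(T-\nu)^+\mid X_{1:\nu}]$, without conditioning on survival. This equals WADD for nonrandomized rules and never exceeds it, so our upper bounds apply to it.

Paired with (A) alone, that criterion is degenerate, with or without privacy. Stop at time 1 with probability $1-(\log\gamma)^{-2}$, and otherwise run a good detector with average run length $\gamma\log^2\gamma$. The criterion then tends to 1. Conditioning on survival removes this loophole. One can instead require $\mathbb P_\infty(T\le t)\le t/\gamma$ for all $t$. The proof of Theorem 2(a) then applies at $\nu=0$, so the unconditioned criterion has the same first-order optimum as ours.

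A similar loophole is the reason for using (M) when $\delta>0$. A rule that stops at time 1 with probability $1-\delta$ is private whatever it does otherwise, and it can still satisfy (A).

### 1.4 Method

Ram and Ramdas [RR], in the tradition of Lai [La], choose a nearly least favourable law, find a block of time with small conditional false-alarm probability, and change measure inside it. They match the bound with a countable family of e-values dual to their information number.

We follow this plan, but change measure on a *shadow stream* with post-change law $M$. Group privacy links the shadow stream to the real one, as in the fixed-sample argument of [JGBFR]. Reaching $O(1)$ accuracy needs two further ingredients: an anti-concentration estimate for the distance between the streams, and a stopping mechanism that gives the entire privacy budget to the score.

## 2. The information number

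The following construction appears in [JGBFR]. We include a proof.

**Lemma 4.** For any $P,Q$ and $\lambda>0$ there is $f:\mathcal X\to[-\lambda,\lambda]$ with $\operatorname{osc}f\le\lambda$ and $\mathbb E_Pe^f=1$, with the following properties. Let $M=e^fP$. A maximal coupling of $X\sim Q$ and $Y\sim M$ satisfies
$$f(X)=f(Y)+\lambda\mathbf 1\{X\ne Y\}.\tag{1}$$
Moreover,
$$d_\lambda(Q\|P)=\mathbb E_Qf=\max_{\operatorname{osc}g\le\lambda}\{\mathbb E_Qg-\log\mathbb E_Pe^g\},\tag{2}$$
and this number is positive if $P\ne Q$.

*Proof.* Let $p,q$ be densities with respect to $P+Q$, and let $L=q/p\in[0,\infty]$. Put $e^f=\min\{\max\{L,c\},ce^\lambda\}$. Its $P$-mean is continuous in $c$, at most 1 at $c=e^{-\lambda}$, and at least 1 at $c=1$. Choose $c\in[e^{-\lambda},1]$ so that the mean is 1.

We have $q>pe^f$ only where $f=\log c+\lambda$, and $q<pe^f$ only where $f=\log c$. When $X\neq Y$, the point $X$ lies in the first set and $Y$ in the second. This proves (1), and taking expectations gives $\mathbb E_Qf=\mathrm{KL}(M\|P)+\lambda\mathrm{TV}(M,Q)$. The two terms cannot both vanish if $P\ne Q$.

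For any law $M'$ and any $g$ with $\operatorname{osc}g\le\lambda$, the Donsker–Varadhan inequality gives
$$\mathbb E_Qg-\log\mathbb E_Pe^g\le\lambda\mathrm{TV}(M',Q)+\mathrm{KL}(M'\|P).$$
The pair $(f,M)$ attains equality, which proves (2). ∎

Suppose $P\neq Q$ are mutually absolutely continuous and $\Delta<\infty$. Taking $g=\min\{1,\varepsilon/\Delta\}\log L$ in (2), and $M=Q$ in the definition of $d_\varepsilon$, gives
$$\min\{1,\varepsilon/\Delta\}\,\mathrm{KL}(Q\|P)\le d_\varepsilon(Q\|P)\le \mathrm{KL}(Q\|P).\tag{3}$$

## 3. The lower bound in Theorem 1

Take $f,M$ from Lemma 4 with $\lambda=\varepsilon$, and put $d=d_\varepsilon(Q\|P)$. Write
$$S_{k,t}(x)=\sum_{i=k+1}^tf(x_i),\qquad R_t(x)=\sum_{k=0}^{t-1}e^{S_{k,t}(x)}.$$
Let $T$ be $\varepsilon$-private and satisfy (A). We may assume $\mathrm{CADD}<\infty$.

Extend $\mathbb P_\nu$ by a shadow stream $Y$. For $i\le\nu$ set $Y_i=X_i$. For $i>\nu$ draw the pairs $(X_i,Y_i)$ independently from the coupling in Lemma 4. The detector sees only $X$ and an independent random seed.

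**Step 1: average over change times.** The block argument selects one change time by averaging with survival probabilities as weights. Here we keep the whole average, as in [PT]. Choose a finite $H$ with
$$G:=\sum_{\nu<H}\mathbb P_\infty(T>\nu)\ge\gamma/2 .$$
Define a law $\mu$ for $(\nu,X,Y,T)$ by
$$\mu(\{\nu\}\times E)=G^{-1}\,\mathbb P_\nu(E\cap\{T>\nu\}),\qquad 0\le\nu<H.$$
The event $\{T>\nu\}$ depends only on $X_{1:\nu}$ and the seed. So $\mu$ is a probability measure, and the post-change pairs remain i.i.d. under it. Wald's identity gives
$$d\cdot\mathrm{CADD}\ge d\,\mathbb E_\mu(T-\nu)=\mathbb E_\mu S_{\nu,T}(X).\tag{4}$$

**Step 2: change of measure.** Let $N_{\nu,t}$ count the indices $i\in(\nu,t]$ with $X_i\ne Y_i$. Given $Y$, it is a sum of independent Bernoulli variables with means $\pi(Y_i)$, where $\pi(y)=(1-L(y)/c)^+$. Its conditional variance is
$$V_{\nu,t}=\sum_{i=\nu+1}^t\pi(Y_i)(1-\pi(Y_i)).$$
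We have $|1-\pi+\pi e^{\mathrm is}|\le e^{-\pi(1-\pi)(1-\cos s)}$ for each Bernoulli mean $\pi$. Fourier inversion therefore bounds every conditional point probability of $N_{\nu,t}$ by the average of $e^{-V_{\nu,t}(1-\cos s)}$ over a period. That average is at most $\min\{1,V_{\nu,t}^{-1/2}\}\le\sqrt{2/(1+V_{\nu,t})}$.

Summing a geometric series, for every $Y$-measurable $a>0$,
$$\mathbb E_\nu\big[e^{\varepsilon N_{\nu,t}}\mathbf 1\{e^{\varepsilon N_{\nu,t}}\le a\}\mid Y\big]\le\frac{C_0\,a}{\sqrt{1+V_{\nu,t}}},\qquad C_0=\frac{\sqrt2}{1-e^{-\varepsilon}}.\tag{5}$$

Define
$$Z_{\nu,t}=\varepsilon N_{\nu,t}+\log R_t(Y)-\tfrac12\log(1+V_{\nu,t}).$$
Privacy gives $p_t(X)\le e^{\varepsilon N_{\nu,t}}p_t(Y)$. Apply (5) with $a=e^z\sqrt{1+V_{\nu,t}}/R_t(Y)$. For $t>\nu$ this yields
$$\mathbb P_\nu(T=t,\ Z_{\nu,t}\le z)\le C_0e^z\,\mathbb E_\nu\frac{p_t(Y)}{R_t(Y)}=C_0e^z\,\mathbb E_\infty\Big[p_t(X)\frac{e^{S_{\nu,t}(X)}}{R_t(X)}\Big].$$
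The last fraction sums to 1 over $\nu<t$, and $\sum_tp_t\le1$. Hence $\mu(Z_{\nu,T}\le z)\le2C_0e^z/\gamma$ for every $z$. Integrating this tail bound gives
$$\mathbb E_\mu Z_{\nu,T}\ge\log\gamma-\log(2C_0)-1.\tag{6}$$

**Step 3: remove $R_T$.** By (1),
$$S_{\nu,T}(X)=Z_{\nu,T}+\tfrac12\log(1+V_{\nu,T})-\log\Gamma,\qquad \Gamma:=R_T(Y)e^{-S_{\nu,T}(Y)}\ge1.\tag{7}$$
Subadditivity of the square root gives $\sqrt\Gamma\le A_\nu+B$, where
$$A_\nu=\sum_{k<\nu}e^{S_{k,\nu}(X)/2},\qquad B=\sum_{k\ge\nu}e^{-S_{\nu,k}(Y)/2}.$$
Put $\rho=\mathbb E_Pe^{f/2}=\mathbb E_Me^{-f/2}$. Then $\rho<1$. Otherwise equality in Jensen's inequality would give $f=0$ almost surely under $P$, hence under $Q$, contradicting $d>0$. So $\mathbb E_\mu B=1/(1-\rho)$.

Let $a_\nu=\mathbb E_\infty[A_\nu\mathbf 1\{T>\nu\}]$. Since $A_{\nu+1}=(1+A_\nu)e^{f(X_{\nu+1})/2}$, we have $a_0=0$ and
$$a_{\nu+1}\le\rho\big(\mathbb P_\infty(T>\nu)+a_\nu\big).$$
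Summing over $\nu<H$ gives $\mathbb E_\mu A_\nu=G^{-1}\sum_{\nu<H}a_\nu\le\rho/(1-\rho)$. By Jensen's inequality, $\mathbb E_\mu\log\Gamma\le2\log\frac{1+\rho}{1-\rho}$. Combining this with (4), (6) and (7),
$$d\cdot\mathrm{CADD}\ge\log\gamma+\tfrac12\mathbb E_\mu\log(1+V_{\nu,T})-O(1).\tag{8}$$
In view of (3), this proves the lower bound for $\varepsilon\ge\Delta$.

**Step 4: the second-order term.** Suppose $\varepsilon<\Delta$. Then $M\ne Q$, since $\operatorname{osc}f\le\varepsilon$. So $\mathbb E_M\pi=\mathrm{TV}(M,Q)>0$. Also $\pi<1$ almost surely, because $L>0$. Thus $v:=\mathbb E_M[\pi(1-\pi)]>0$.

Let $m=\lfloor\log\gamma/(2\varepsilon)\rfloor$. For $\nu<t\le\nu+m$, replacing the post-change entries by independent $P$-samples gives $\mathbb P_\nu(T=t)\le e^{\varepsilon m}\mathbb P_\infty(T=t)$. Each $t$ arises for at most $m$ values of $\nu$, so
$$\mu(T-\nu\le m)\le me^{\varepsilon m}/G\le2m/\sqrt\gamma .$$
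Chebyshev's inequality gives $\mu(V_{\nu,\nu+m}<mv/2)=O(1/m)$. Consequently
$$\mathbb E_\mu\log(1+V_{\nu,T})\ge(1-O(1/m))\log(1+mv/2)=\log\log\gamma-O(1).$$
Substituting in (8) completes the lower bound. ∎

## 4. The upper bound in Theorem 1

### 4.1 The detector

The parameters are a score $g:\mathcal X\to[-\varepsilon,\varepsilon]$ with $\operatorname{osc}g\le\varepsilon$, a threshold $b$, a target delay $n\ge1$, and a slope $\sigma\ge0$. Write $S^g_{k,t}=\sum_{i=k+1}^tg(X_i)$ and $W=\lceil n/2\rceil$.

*Epoch* $j\ge0$ is the set $\{jW+1,\dots,(j+1)W\}$. At a time $t$ in epoch $j$, call $k$ *admissible* if $\max\{0,(j-4)W\}\le k<t$. Set
$$\ell_t=\max_{k\text{ admissible}}\{S^g_{k,t}-\sigma|t-k-n|\}-b,\qquad u_t=e^{\ell_t/4},\qquad U_t=\sum_{s=jW+1}^tu_s,$$
$$h_t=\frac1{11}\cdot\frac{u_t^4}{(1+u_t)^2(1+U_t)^2}.$$
With independent uniform variables $\omega_t$ on $[0,1]$, let $T=\inf\{t:\omega_t\le h_t\}$. Since $u_t\le U_t$,
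$$\frac1{11}\Big(\frac{u_t}{1+U_t}\Big)^4\le h_t\le\frac1{11}\min\{1,e^{\ell_t}\}.\tag{9}$$

### 4.2 Privacy

**Lemma 5.** This detector is $\varepsilon$-private.

*Proof.* Let $x,x'$ differ only at entry $i$. We prove a two-sided bound, so we may assume $\theta=g(x_i')-g(x_i)\in[0,\varepsilon]$. Put $e_t=\ell_t(x')-\ell_t(x)$. Then $e_t=0$ for $t<i$, and $e_i=\theta$. Also $e_t=0$ outside the union $\mathcal J$ of five consecutive epochs, the first of which contains $i$.

*The sequence $e_t$ is nonnegative and nonincreasing for $t\ge i$.* Let $\psi(l)=-\sigma|l-n|$. On the stream $x$, let $a_t$ and $b_t$ be the maxima of $S^g_{k,t}+\psi(t-k)$ over admissible $k<i$ and admissible $k\ge i$ respectively, with $\max\emptyset=-\infty$. Then
$$e_t=\max\{a_t+\theta,b_t\}-\max\{a_t,b_t\}\in[0,\theta]$$
is a nondecreasing function of $a_t-b_t$. If $b_t=-\infty$ or $a_{t+1}=-\infty$, then $e_{t+1}\le e_t$ trivially.

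Otherwise let $k<i$ attain $a_{t+1}$ and let $k'\ge i$ attain $b_t$. Both are admissible at times $t$ and $t+1$. By concavity of $\psi$,
$$\begin{aligned}a_{t+1}-a_t&\le g(x_{t+1})+\psi(t+1-k)-\psi(t-k)\\&\le g(x_{t+1})+\psi(t+1-k')-\psi(t-k')\le b_{t+1}-b_t.\end{aligned}$$
So $e_{t+1}\le e_t$ in this case too.

*Derivatives of the hazards.* Now regard the $h_t$ as functions of an arbitrary real sequence $\ell$. The derivative in a direction $w$ is
$$\partial_w\log h_t=w_t-\frac{u_tw_t}{2(1+u_t)}-\frac{\sum_su_sw_s}{2(1+U_t)},\tag{10}$$
where $s\le t$ ranges over the epoch of $t$. In particular, for $t\ge i$,
$$-\theta/2\le\partial_e\log h_t\le e_t.\tag{11}$$

Let $\partial_j$ denote the derivative in the direction $w_s=\mathbf 1\{s\ge j\}$. Fix an epoch, and let $z$ be the sum of $u_s$ over its times $s<j$. For $t<j$ we have $\partial_jh_t=0$. For $t\ge j$ in this epoch, (10) gives
$$0\le\partial_jh_t=\frac{h_t}2\Big(\frac1{1+u_t}+\frac{1+z}{1+U_t}\Big)\le\frac{1+z}{11}\cdot\frac{u_t}{(1+U_t)^2}.$$
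Because
$$\frac{u_t}{(1+U_t)^2}\le\frac1{1+U_t-u_t}-\frac1{1+U_t},$$
the sum of $\partial_jh_t$ over the epoch is at most $1/11$.

*Conclusion.* Fix $t\ge i$ and let $\Phi=-\sum_{s\in\mathcal J,\,s<t}\log(1-h_s)$. There are five epochs in $\mathcal J$, and $1-h_s\ge10/11$. So $0\le\partial_j\Phi\le1/2$ for every $j$.

For $s\le t$,
$$e_s=\theta\,\mathbf 1\{s\ge i\}-\sum_{j=i+1}^t(e_{j-1}-e_j)\mathbf 1\{s\ge j\}.$$
The coefficients in the sum are nonnegative and add up to $\theta-e_t$. Therefore
$$-(\theta-e_t)/2\le\partial_e\Phi\le\theta/2.\tag{12}$$
Along the segment from $\ell(x)$ to $\ell(x')$, hazards outside $\mathcal J$ are constant. So $\log p_t=\log h_t-\Phi+\text{const}$ there, and (11) and (12) give
$$-\theta\le\partial_e\log p_t\le(\theta+e_t)/2\le\theta .$$
Integrating, $|\log p_t(x')-\log p_t(x)|\le\varepsilon$. For $t<i$ the two probabilities are equal. By (12) the same bound holds for $\Pr(T\ge t\mid\cdot)$, and letting $t\to\infty$ covers the outcome $T=\infty$. ∎

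### 4.3 Delay

**Lemma 6.** Fix $g$ with $\mathbb E_Qe^{-g/8}<1$, and put $\bar g=\mathbb E_Qg>0$. Let $n\to\infty$, with $b=\bar gn+O(\sqrt n)$ and $0\le\sigma\le n^{-1/2}$. Then $\mathrm{WADD}\le b/\bar g+O(1)$.

*Proof.* Condition on an arbitrary past $x_{1:\nu}$ and on $T>\nu$. The later observations and coins are independent of this conditioning. All estimates below are uniform in $\nu$ and the past.

Write $S_m=S^g_{\nu,\nu+m}$ and $\tau=\inf\{m:S_m\ge b\}$. The overshoot is at most $\varepsilon$. Wald's first and second identities give
$$\mathbb E\tau\le(b+\varepsilon)/\bar g,\qquad\mathbb E(\tau-n)^2=O(n).\tag{13}$$

Define $\kappa>0$ by $e^\kappa\mathbb E_Qe^{-g/8}=1$. By Jensen's inequality, $\kappa\le\bar g/8$. Take $n$ so large that $\sigma\le4\kappa$. For $m\geq1$ put
$$F_m=\sum_{s=1}^me^{-(S_m-S_s)/4+\kappa(m-s)},\qquad\Lambda_m=e^{(b-S_m+\sigma|m-n|)/4}+F_m\ge1.$$

*A lower bound on the hazard.* Let $W\le m\le4W$ and $t=\nu+m$. Then $\nu$ is admissible at time $t$, so the first term of $\Lambda_m$ is at least $1/u_t$. The epoch of $t$ begins after $\nu$. For $s\le t$ in that epoch, every start admissible at $s$ is admissible at $t$, so $\ell_t\ge\ell_s+S^g_{s,t}-\sigma(t-s)$. This gives $U_t/u_t\le F_m$. By (9),
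$$h_{\nu+m}\ge\Lambda_m^{-4}/11\qquad(W\le m\le4W).\tag{14}$$

*We show $\mathbb E\log\Lambda_\tau=O(1)$.* The process $e^{-S_m/8+\kappa m}$ is a nonnegative martingale. So on $\{s<\tau\}$, the conditional mean of $e^{-(S_\tau-S_s)/8+\kappa(\tau-s)}$ given $S_1,\dots,S_s$ is at most 1. Since $S_\tau\ge b$,
$$\mathbb EF_\tau\le1+\mathbb E\sum_{0\le s<\tau}e^{(S_s-b)/8}\le1+\frac{e^{\varepsilon/8}}{\mathbb E_Qe^{g/8}-1}.$$
The last inequality follows by summing the expected increments of $e^{(S_s-b)/8}$ up to time $\tau$, where this process is at most $e^{\varepsilon/8}$. Finally $\log\Lambda_\tau\le\sigma|\tau-n|/4+\log(1+F_\tau)$, which has bounded mean by (13).

*The wait after $\tau$.* Let $\tau^*$ be the first $m\ge\tau$ with $\omega_{\nu+m}\le\Lambda_m^{-4}/11$. Summing the probabilities of the events $\{\tau^*=m\}$ gives
$$\mathbb E\sum_{\tau\le m\le\tau^*}\Lambda_m^{-4}\le11.\tag{15}$$
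Put $\xi_m=\kappa-g(X_{\nu+m})/4$. Then $\mathbb E\xi_m\le-\bar g/8$ and $\Lambda_{m+1}\le1+\Lambda_me^{\xi_{m+1}}$. Choose $K$ such that $e^{\varepsilon/4}y\le\bar g/16+Ky^4$ for all $y\ge0$. Then
$$\log\Lambda_{m+1}-\log\Lambda_m\le\xi_{m+1}+\frac{e^{\varepsilon/4}}{\Lambda_m}\le\xi_{m+1}+\frac{\bar g}{16}+K\Lambda_m^{-4}.$$
Sum over $\tau\le m<\tau^*\wedge(\tau+N)$ and take expectations. Using $\log\Lambda\ge0$, Wald's identity and (15),
$$\frac{\bar g}{16}\,\mathbb E[(\tau^*-\tau)\wedge N]\le\mathbb E\log\Lambda_\tau+11K.$$
Letting $N\to\infty$ gives $\mathbb E(\tau^*-\tau)=O(1)$.

*Conclusion.* By (13) and Markov's inequality, with probability $1-O(1/n)$ we have $|\tau-n|\le n/4$ and $\tau^*-\tau\le n/2$. On this event $W\le\tau^*\le4W$, so $T-\nu\le\tau^*$ by (14). Hence
$$\mathbb E\min\{T-\nu,4W\}\le b/\bar g+O(1),\qquad\mathbb P(T-\nu>4W)=O(1/n).$$
These bounds hold for every past, so they apply again at $\nu+4W$, $\nu+8W$, and so on. Summing the geometric series,
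$$\mathbb E(T-\nu)\le\frac{b/\bar g+O(1)}{1-O(1/n)}=\frac b{\bar g}+O(1).\qquad∎$$

### 4.4 Choice of parameters

In both cases we use $\mathbb P_\infty(T=t)\le\mathbb E_\infty h_t$.

**Case $\varepsilon\le\Delta$.** With $f,d$ as in Section 3, take
$$g=f,\qquad n=\frac{\log\gamma}d,\qquad\sigma=n^{-1/2},\qquad b=\log\gamma+\tfrac12\log n .$$
By (9) and $\mathbb E_Pe^f=1$,
$$\mathbb E_\infty h_t\le\frac{e^{-b}}{11}\sum_{l\ge1}e^{-|l-n|/\sqrt n}\le\frac{1+2\sqrt n}{11\gamma\sqrt n}\le\frac1{2\gamma}.$$
So (H) holds.

By (1), $\mathbb E_Qe^{-f}\le\mathbb E_Me^{-f}=1$. Jensen's inequality then gives $\mathbb E_Qe^{-f/8}\le1$, and equality would force $f=0$ $Q$-almost surely, contradicting $d>0$. Lemma 6 gives
$$\mathrm{WADD}\le\frac{\log\gamma+\frac12\log\log\gamma}{d}+O(1).$$

**Case $\varepsilon>\Delta$.** Let $\alpha=\min\{2,\varepsilon/\Delta\}>1$, and take
$$g=\alpha\log L,\qquad\sigma=0,\qquad b=\alpha\log\frac{\alpha\gamma}{\alpha-1},\qquad n=b/\bar g .$$
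The values of $\log L$ lie in an interval of length $\Delta$ containing 0, so $g$ is a valid score. Also $\mathbb E_QL^{-\alpha/8}<1$ by Jensen's inequality.

Ville's inequality, applied to the likelihood-ratio products read backwards from $t$, gives $\mathbb P_\infty(\ell_t>s)\le e^{-(s+b)/\alpha}$. Therefore
$$11\,\mathbb E_\infty h_t\le\int_{-\infty}^0e^s\,\mathbb P_\infty(\ell_t>s)\,ds\le\frac\alpha{\alpha-1}e^{-b/\alpha}=\frac1\gamma .$$
So (H) holds, and Lemma 6 gives $\mathrm{WADD}\le\log\gamma/\mathrm{KL}(Q\|P)+O(1)$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Write $\delta=\delta_\gamma$.

### 5.1 The lower bound

Fix $P\in\mathcal P$ with $I_\beta(Q\|P)<\infty$, and fix $J>I_\beta(Q\|P)$. Let $m=\lfloor\log\gamma/J\rfloor$. It suffices to prove $\mathrm{CADD}\ge(1-o(1))m$ for this $P$.

*Choose a block, as in [RR].* For $\nu\in\{0,m,2m,\dots\}$ let
$$x_\nu=\mathbb P_\infty(\nu<T\le\nu+m),\qquad y_\nu=\mathbb P_\infty(T>\nu).$$
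Under (A), $\sum x_\nu\le1$ and $\sum y_\nu\ge\gamma/m$. So some $\nu$ has $y_\nu>0$ and
$$x_\nu/y_\nu\le2m/\gamma.\tag{16}$$
Under (M), the first $\lfloor\gamma/m\rfloor$ blocks have total mass at most $1/2$. For large $\gamma$, one of them satisfies (16) with $y_\nu\ge1/2$.

*Choose a shadow law.* If $\beta>0$, choose $M$ and numbers $k>\mathrm{KL}(M\|P)$ and $v>\mathrm{TV}(M,Q)$ such that
$$k+\varepsilon v<J,\qquad\varepsilon v<\beta J .$$
Couple a shadow stream $Y$ as in Section 3, using a maximal coupling of $Q$ and this $M$. Let $N$ be the number of disagreements in the block. By the law of large numbers, the event
$$E=\Big\{N\le mv,\ \ \sum_{i=\nu+1}^{\nu+m}\log\frac{dM}{dP}(Y_i)\le mk\Big\}$$
has probability $1-o(1)$. It is independent of $\{T>\nu\}$.

Let $a(x)=\sum_{t=\nu+1}^{\nu+m}p_t(x)$. Applying the privacy inequality $N$ times gives $a(X)\le e^{\varepsilon N}(a(Y)+N\delta)$. Changing measure for $Y$ on $E$,
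$$\mathbb P_\nu(T\le\nu+m\mid T>\nu)\le o(1)+e^{m(k+\varepsilon v)}\frac{x_\nu}{y_\nu}+\frac{m\delta e^{m\varepsilon v}}{y_\nu}.$$
The second term tends to 0 by (16). The third vanishes if $\delta=0$. Under (M) it tends to 0, because $y_\nu\ge1/2$ and $\varepsilon v<\beta J$.

If $\beta=0$, take $M=Q$, $v=0$ and $\mathrm{KL}(Q\|P)<k<J$. Then $N=0$ and the third term is absent. In all cases $\mathrm{CADD}\ge(1-o(1))m$, which proves (a).

### 5.2 Dual scores

For $0\le\beta<\infty$ we have
$$I_\beta(Q\|P)=\sup_{r\ge1}\frac{d_{r\varepsilon}(Q\|P)}{1+\beta(r-1)}.\tag{17}$$
For $\beta=0$ this follows from (2) and the Donsker–Varadhan formula.

For $\beta>0$, the two functions in the definition of $I_\beta$ are finite and convex on the convex set $\{M:\mathrm{KL}(M\|P)<\infty\}$. Separation in $\mathbb R^2$ gives $I_\beta=\sup_{s\in[0,1]}\phi(s)$, where
$$\phi(s)=\inf_M\Big\{s\,\mathrm{KL}(M\|P)+\varepsilon\Big(s+\frac{1-s}\beta\Big)\mathrm{TV}(M,Q)\Big\}.$$
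Since $\phi(s)\ge(1-s)\phi(0)$, we may omit $s=0$. For $s>0$ we have $\phi(s)=s\,d_{r\varepsilon}$ with $1/s=1+\beta(r-1)$. This proves (17). Rational $r$ suffice, since $d_{r\varepsilon}$ is nondecreasing in $r$.

Next, there is a countable set $\mathcal G$ of bounded continuous functions with the following property. For all $P,Q$ and $\lambda,\zeta>0$, some $g\in\mathcal G$ satisfies
$$\operatorname{osc}g<\lambda,\qquad\mathbb E_Pe^g<1,\qquad\mathbb E_Qg>d_\lambda(Q\|P)-\zeta.\tag{18}$$
To construct it, embed $\mathcal X$ in the Hilbert cube, and restrict to $\mathcal X$ a countable uniformly dense set of continuous functions on the cube. For $f$ from Lemma 4 and small $s>0$, the function $(1-s)f-s$ satisfies (18). Approximate it in $L^1(P+Q)$ by a continuous function on the cube with values in the same interval. Then approximate that function uniformly from the dense set. The strict inequalities persist.

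By (2) and (18), $d_\varepsilon(Q\|\cdot)$ is a supremum of weakly continuous functions, so it is lower semicontinuous. It is positive on the compact set $\mathcal P$, and $I_\beta\ge d_\varepsilon$. Hence $I(Q)>0$.

### 5.3 The universal detector

If $\beta=\infty$, allow only $r=1$ below, set $\eta=0$, and read every product with the factor $r-1$ as zero. The detector is then $\varepsilon$-private.

A *template* is a finite set of pairs $(g,r)$, with $g\in\mathcal G$, rational $r\ge1$ and $\operatorname{osc}g<r\varepsilon$, such that every $P\in\mathcal P$ has $\mathbb E_Pe^g\le1$ for at least one of the pairs. Enumerate the countably many templates. For large $\gamma$, put
$$m=\lceil(\log\gamma)^{1/4}\rceil,\quad w=\Big\lceil\frac{\log\gamma}m\Big\rceil,\quad a=m^{-3},\quad\gamma'=2m^3w\gamma,\quad\eta=\frac\delta{(1+e^\varepsilon)m^2}.$$
Let $\Theta_m$ consist of those of the first $m$ templates whose pairs all satisfy $\operatorname{osc}g\le r\varepsilon/(1+1/m)$. Each template belongs to $\Theta_m$ for all large $m$.

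The detector can stop only at multiples $t$ of $w$. At such a time it computes
$$\ell_t=\max_{\theta\in\Theta_m}\ \max_{(t-m^2w)^+\le k<t}\ \min_{(g,r)\in\theta}\ \frac{S^g_{k,t}-\log\gamma'-(r-1)\log(1/\eta)}r .$$
Using a fresh coin, it stops with probability $h(\ell_t)$, where
$$h(\ell)=h_0(\ell)\mathbf 1\{e^\ell>\eta\},\qquad h_0(\ell)=1-(1+e^\ell)^{-a}\le e^\ell .$$

**Privacy.** Changing entry $i$ can affect $\ell_t$ only at the $m^2$ multiples of $w$ in $[i,i+m^2w)$. Each changes by at most $\varepsilon'=\varepsilon/(1+1/m)$.

Consider the auxiliary rule that uses $h_0$ at those times and $h$ elsewhere. We have $0\le(\log h_0)'\le1$, because $1-(1+y)^{-a}$ is increasing, concave and zero at $y=0$. Also $|(\log(1-h_0))'|\le a$. So each outcome probability of the auxiliary rule changes by a factor of at most $e^{(1+m^2a)\varepsilon'}=e^\varepsilon$.

Since $0\le h_0-h\le\eta$, on either stream the auxiliary rule is within total variation $m^2\eta$ of the actual rule. The actual rule is therefore $(\varepsilon,(1+e^\varepsilon)m^2\eta)$-private, as required.

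**False alarms.** Fix $P\in\mathcal P$, and select from each template a pair with $\mathbb E_Pe^g\le1$. The function $h$ is nondecreasing, and $h(\ell)\le e^{r\ell+(r-1)\log(1/\eta)}$ for $r\ge1$. So $h(\ell_t)$ is at most the sum of $e^{S^g_{k,t}}/\gamma'$ over the selected pairs and the starts $k$. There are at most $m^3w$ terms. Hence $\mathbb E_\infty h(\ell_t)\le1/(2\gamma)$, which gives (H).

**Delay.** Fix $Q\notin\mathcal P$ and $0<J<I(Q)$. By (17) and (18), each $P\in\mathcal P$ has a pair $(g,r)$ with
$$\operatorname{osc}g<r\varepsilon,\qquad\mathbb E_Pe^g<1,\qquad\mathbb E_Qg>J(1+\beta(r-1)).$$
The sets $\{P':\mathbb E_{P'}e^g<1\}$ are weakly open and cover $\mathcal P$. A finite subcover gives a template. (Weak compactness is used for non-private sequential testing in [RR2].)

Given a change time $\nu$, let $t$ be the first multiple of $w$ with $t-\nu\ge\log\gamma/J$. For large $\gamma$ we have $t-\nu\le\log\gamma/J+w\le m^2w$, so the start $k=\nu$ is available. Also
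$$\log\gamma'+(r-1)\log(1/\eta)=\big(1+\beta(r-1)+o(1)\big)\log\gamma .$$
Apply the law of large numbers to the finitely many scores of the template. For some $\zeta>0$, it gives $\ell_t\ge\zeta\log\gamma$ with probability $1-o(1)$. On this event $h(\ell_t)\ge1-e^{-\zeta a\log\gamma}\to1$.

So, uniformly over $\nu$ and all pasts, the detector stops within $\log\gamma/J+w$ steps with probability $1-o(1)$. Iterating,
$$\mathrm{WADD}\le\frac{\log\gamma/J+w}{1-o(1)}=(1+o(1))\frac{\log\gamma}J,$$
uniformly in $P$. Letting $J\uparrow I(Q)$ proves (b). ∎

## 6. Proof of Theorem 3

Let $\chi=\varepsilon/(2\Delta)<1$. DP-CUSUM with threshold $b$ is
$$T=\inf\{t\ge1:C_t+\zeta_t\ge b+\zeta_0\},\qquad C_t=\max_{0\le k<t}\sum_{i=k+1}^t\log L(X_i),$$
where the $\zeta_t$ are independent Laplace variables of scale $1/\chi$. Since $C_t\ge-\Delta$, for every real $w$,
$$\mathbb P_\infty(T>\nu,\ \zeta_0\le w)\le\Pr(\zeta_1<b+w+\Delta)^\nu.\tag{19}$$

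*Delay at $\nu=0$.* Take $w$ with $\Pr(\zeta_0>w)=1/4$ and $\nu=\lfloor\gamma\rfloor$. Then (19) shows that (M) forces $b\ge\chi^{-1}\log\gamma-O(1)$. The threshold of [XZ] is $(1+o(1))\chi^{-1}\log\gamma$.

Under $\mathbb P_0$ we have $(C_t+\zeta_t)/t\to\mathrm{KL}(Q\|P)$ almost surely, so $T/b\to1/\mathrm{KL}(Q\|P)$ as $b\to\infty$. By Fatou's lemma, for either choice of threshold,
$$\mathbb E_0T\ge(1-o(1))\frac{2\Delta}\varepsilon\cdot\frac{\log\gamma}{\mathrm{KL}(Q\|P)}.$$
Theorem 1 and (3) now give the first claim.

*CADD.* Fix $b$. Ville's inequality gives $\mathbb P_\infty(C_t\ge s)\le e^{-s}$, so $\mathbb E_\infty e^{\chi C_t^+}\le1/(1-\chi)$. Also $\Pr(\zeta_t\ge z)\le e^{-\chi z}$ for all $z$. Hence
$$\mathbb P_\nu(C_t+\zeta_t\ge b+w)\le e^{\chi\Delta(t-\nu)^+}q(w),\qquad q(w):=\frac{e^{-\chi(b+w)}}{1-\chi}.$$
These events are increasing in the independent variables $\log L(X_i)$ and $\zeta_t$, $t\geq1$. Harris's inequality [Ha] says that increasing events of independent real variables are positively correlated. For $w$ with $q(w)<1$, it gives
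$$\mathbb P_\nu(T>\nu\mid\zeta_0=w)\ge(1-q(w))^\nu,$$
$$\mathbb P_\nu(T\le\nu+m\mid T>\nu,\ \zeta_0=w)\le me^{\chi\Delta m}q(w).$$
Note that $q(w)\to0$ as $w\to\infty$. Compare (19) at a fixed $w$ with the first bound at much larger values. This shows that $\mathbb P_\nu(\zeta_0\le w\mid T>\nu)\to0$ as $\nu\to\infty$, for every fixed $w$. The second bound then gives $\mathbb P_\nu(T\le\nu+m\mid T>\nu)\to0$ for every $m$. So $\mathrm{CADD}=\infty$. ∎

## 7. What remains open

At the single value $\varepsilon=\Delta$, Theorem 1 determines the leading term but only bounds the second-order term. Theorem 2 is a first-order result, pointwise in $Q$. All results keep $\varepsilon$ fixed as $\gamma\to\infty$.

## References

- [AWHOIB] A. Azize, Y. Wu, J. Honda, F. Orabona, S. Ito, D. Basu. Optimal regret of Bernoulli bandits under global differential privacy. 2025.
- [CKMSU] C. Canonne, G. Kamath, A. McMillan, A. Smith, J. Ullman. The structure of optimal private tests for simple hypotheses. STOC, 2019.
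- [CKMTZ] R. Cummings, S. Krehbiel, Y. Mei, R. Tuo, W. Zhang. Differentially private change-point detection. NeurIPS, 2018.
- [Ha] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.*, 1960.
- [Hu] P. J. Huber. A robust version of the probability ratio test. *Ann. Math. Statist.*, 1965.
- [JGBFR] B. Jacobsen, T. Gonzalez, G. Brown, K. Fawaz, A. Ramdas. Optimal rates for differentially private hypothesis testing with e-values. arXiv:2605.28952.
- [La] T. L. Lai. Information bounds and quick detection of parameter changes in stochastic systems. *IEEE Trans. Inform. Theory*, 1998.
- [Lo] G. Lorden. Procedures for reacting to a change in distribution. *Ann. Math. Statist.*, 1971.
- [Po] M. Pollak. Optimal detection of a change in distribution. *Ann. Statist.*, 1985.
- [PT] M. Pollak, A. Tartakovsky. Optimality properties of the Shiryaev–Roberts procedure. *Statist. Sinica*, 2009.
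- [RR] A. Ram, A. Ramdas. Asymptotically optimal sequential change detection for bounded means. arXiv:2602.05272.
- [RR2] A. Ram, A. Ramdas. Power one sequential tests exist for weakly compact $\mathcal P$ against $\mathcal P^c$. Preprint, 2026.
- [XZ] L. Xie, R. Zhang. Sequential change detection with differential privacy. *IEEE Trans. Inform. Theory*; arXiv:2509.02768.
- [ZXZ] L. Zhang, L. Xie, R. Zhang. Sequential change detection for multiple data streams with differential privacy. arXiv:2604.13274.
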